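# ALIASING OF NONLINEAR DIFFUSION PROCESSES WITH UNBOUNDED DRIFT

Claude

*Autonomous unpublished manuscript*

We study whether the transition density at one sampling interval $\Delta$ determines a multivariate diffusion. The process need not be reversible, its state space need not be compact, and its drift may be unbounded. For ergodic, uniformly elliptic models with Lipschitz coefficients, we prove that the model is identified among all smooth elliptic diffusions, for every sufficiently small $\Delta$, if and only if it has no continuous symmetry. Absence of symmetry is also sufficient for any nonexplosive model with analytic coefficients, without growth or stationarity conditions. Lipschitz models with a generic diffusion matrix are identified for all $\Delta$ outside a discrete set. For additive noise we determine, outside a discrete set of $\Delta$, all observationally equivalent models with Lipschitz drift and bounded volatility: the generators commute and differ by a Doob transform of a periodic quadratic operator. Thus the volatility aliasing of linear models survives in nonlinear models without any symmetry, but only through a hidden Gaussian structure.

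**1. Introduction.** Suppose that a $d$-dimensional diffusion

$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t \tag{1.1}$$

is recorded at times $0,\Delta,\dots,n\Delta$, with $\Delta$ fixed. Given the initial value, the law of the record depends on $b$ and $\sigma$ only through the transition density over one interval. Our subject is the extent to which this density determines $b$ and $\sigma\sigma^T$.

The question underlies specification testing. Aït-Sahalia [1] observed that a test of the stationary density is inconclusive, since different diffusions can share it. Hong and Li [16], Chen, Gao and Tang [5] and Aït-Sahalia, Fan and Peng [2] therefore tested the transition density. The argument in [5] is that such a test is conclusive, and a multivariate extension is suggested there.

The argument is valid within the class of reversible processes, whose generators are self-adjoint (Hansen and Scheinkman [14]). Reversibility is also the basis of the low-frequency theory in [15], [12] and [20]. Without it the argument fails. Phillips [21] showed that different linear systems can have the same sampled law. Hansen and Sargent [13] showed that these aliases generally have different diffusion matrices, so that positive definiteness limits their number. Identifying restrictions for linear models are given in [17] and [4], while Duffie and Glynn [9] work with random sampling times instead. We know of no published counterpart of this linear theory for nonlinear, nonreversible, mean-reverting diffusions.

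This paper develops one in two stages. We first show that, apart from exceptional values of $\Delta$, two models with the same transition density have commuting generators. This turns identification into a question about the coefficients, which can be checked without computing the density. No bound is imposed on the competing model. That matters, because aliases have coefficients of order at least $1/\Delta$. We then determine which commuting pairs are aliases when the noise is additive.

Several ingredients come from earlier work. The commutation of a generator with its transition operator was used for inference in [14] and [1]. Lemma A.1 adapts an iteration of Dong and Zhang [7]. Theorem 2 extends the positivity mechanism of [13], and one step of its proof is a version of Yorke's bound on periods [22]. The equations (A.3)–(A.5) are familiar from integrable systems in magnetic fields [8, 3].

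Section 2 states the problem, and Section 3 introduces the conditions that appear in the answer. The theorems are in Section 4, examples in Section 5 and closing remarks in Section 6. The Appendix contains the proofs.

**2. The hypotheses and aliases.** Let $\mathcal X\subset\mathbb R^d$ be open and connected. Put $a=\sigma\sigma^T/2$ and $a:\nabla^2=\sum a_{ij}\partial_i\partial_j$. A *model* is an operator

$$L=a:\nabla^2+b\cdot\nabla$$

with $C^\infty$ coefficients, such that every $a(x)$ is positive definite and the diffusion does not leave $\mathcal X$ in finite time. Its semigroup $P_t$ has a smooth positive density $p_t(x,y)$. Primes refer to a second model on $\mathcal X$.

We call $L'$ a *$\Delta$-alias* of $L$ if $p'_\Delta=p_\Delta$. We say that $L$ is *identified at $\Delta$* if it has no $\Delta$-alias other than itself. If the data come from $L'$, the intended null hypothesis is $L'=L_\theta$ for some $\theta$, whereas the testable one is $p'_\Delta=p_{\theta,\Delta}$ for some $\theta$. They agree when every $L_\theta$ is identified. Against an alias, the power of any test is at most its size.

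We call $\Delta$ *resonant* for $L$ if some $\Delta$-alias has $[L,L']=LL'-L'L\ne0$.

**3. Formulation of the identifying conditions.** Let $\mathcal Z$ be the space of operators $S:\nabla^2+v\cdot\nabla$ with smooth coefficients on $\mathcal X$ that commute with $L$. A nonzero vector field in $\mathcal Z$ is called a *symmetry* of $L$.

The leading coefficient of an element of $\mathcal Z$ is a Killing tensor of the Riemannian metric $a^{-1}$, that is, a polynomial first integral of its geodesic flow. Killing tensors of a given rank correspond to the parallel sections of a connection on a bundle of finite rank [18, Section 3]. Hence $\mathcal Z$ is finite-dimensional, and an element that vanishes on a nonempty open set is zero.

On $\mathbb R^d$, a *quadratic operator* is

$$Q=S:\nabla^2+(Jx+j)\cdot\nabla+q(x), \tag{3.1}$$

where $S=S^T$, $J$ and $j$ are constant and $q$ is a polynomial of degree at most two. The map $\operatorname{ad}Q:Z\mapsto[Q,Z]$ preserves the span of $1,x_1,\dots,x_d,\partial_1,\dots,\partial_d$. We call $Q$ *$\Delta$-periodic* if $\exp(\Delta\operatorname{ad}Q)$ is the identity on this span. This is a condition on one matrix of order $2d+1$.

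Finally, $\mathcal P$ denotes the smooth functions on $\mathbb R^d$ whose derivatives of every order grow at most polynomially.

**4. Main results.** The following assumptions concern $L$ alone. Each theorem specifies which are used.

ASSUMPTION 1. At least one of the following holds.

(i) The coefficients $a$ and $b$ are real-analytic.

(ii) On each compact subset of $(0,\infty)\times\mathcal X^2$ there is $C$ such that $|\partial_t^kp_t(x,y)|\le C^{k+1}k!$ for all $k$.

ASSUMPTION 2. $\mathcal X=\mathbb R^d$, the matrices $a$ and $a^{-1}$ are bounded, and $a$ and $b$ are globally Lipschitz.

ASSUMPTION 3. There is a ball $O$ with $\bar O\subset\mathcal X$ on which the only smooth operators $S:\nabla^2+v\cdot\nabla$ commuting with $L$ are the constant multiples of $L$.

ASSUMPTION 4. $\mathcal X=\mathbb R^d$, $a$ is constant, and $b$ has bounded derivatives of every positive order.

Assumption 1(i) allows arbitrary growth of the coefficients and degeneracy at the boundary of $\mathcal X$. Assumption 4 implies Assumption 2, which implies Assumption 1(ii) by Lemma A.1. Assumption 3 holds for every drift if $a^{-1}$ has no nontrivial Killing tensor of rank one or two on $O$. For $d\ge2$, generic metrics have this property [18].

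THEOREM 1. *Under Assumption 1, all sufficiently small $\Delta$ are nonresonant. Under Assumption 1(ii), each bounded interval contains only finitely many resonant values.*

THEOREM 2. *(i) Under Assumption 1, if $L$ has no symmetry, there is $\Delta_0>0$ such that $L$ is identified at every $\Delta<\Delta_0$.*

*(ii) If $L$ has a symmetry and an invariant probability measure, and the metric $a^{-1}$ is complete, then $L$ is identified at no $\Delta$.*

For ergodic models satisfying Assumption 2, the two parts give a necessary and sufficient condition. The restriction to small $\Delta$ cannot be removed; see Section 5.2. For generic volatility much more is true, and a bounded window of the transition densities already controls the local coefficients up to scale.

THEOREM 3. *Under Assumptions 1(ii) and 3, the following holds for all $\Delta$ outside a set with finitely many points in each bounded interval. The model $L$ is identified at $\Delta$. Moreover, there are $C$ and $n_0$ such that every model $L'$ satisfies*

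$$\inf_{c\in\mathbb R}\|L'-cL\|_O\le C\,\|L'\|_O\max_{n\le n_0}\|p'_{n\Delta}-p_{n\Delta}\|_{C^2(\bar O\times\bar O)}, \tag{4.1}$$

*where $\|\cdot\|_O$ is the $L^2(O)$ norm of the coefficients.*

Additive noise lies at the opposite extreme, since a flat metric has the largest possible space of Killing tensors. This class contains the linear models of [21] and [13].

THEOREM 4. *Let $L$ satisfy Assumption 4 and let $\Delta$ be nonresonant. Let $L'$ be a model with bounded diffusion matrix and Lipschitz drift. Then $L'$ is a $\Delta$-alias of $L$ if and only if*

$$[L,L']=0\qquad\text{and}\qquad L'-L=e^{-\varphi}Qe^{\varphi} \tag{4.2}$$

*for some $\varphi\in\mathcal P$ and some $\Delta$-periodic quadratic operator $Q$. These conditions are also sufficient when $\Delta$ is resonant.*

In particular, $a'=a+S$ and $b'=b+2S\nabla\varphi+Jx+j$. The consequences for a given drift are best expressed through

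$$F_{ij}=\partial_i(a^{-1}b)_j-\partial_j(a^{-1}b)_i,\qquad W=\tfrac14\,b\cdot a^{-1}b+\tfrac12\operatorname{div}b .$$

For a linear model, $F$ is constant and $W$ is quadratic.

COROLLARY 1. *Let $L'$ be a $\Delta$-alias as in Theorem 4.*

*(i) If $a'=a$, then $b'-b$ generates rotations of the metric $a^{-1}$ that preserve $b$ and return to the identity at time $\Delta$.*

*(ii) If $a'\ne a$, then $a'-a$ is indefinite. For all $e,e'$ in its range, $\partial_eF=0$ and $\partial_e\partial_{e'}W$ is constant.*

*(iii) If $a'\ne a$, $d=2$ and $L$ has an invariant probability measure, then $L$ is an Ornstein–Uhlenbeck model.*

**5. Case studies.**

5.1. *Two identified models.* The short-rate model of Fong and Vasicek [10], with independent noises, is

$$dr=\kappa(\mu-r)\,dt+\sqrt v\,dB^1,\qquad dv=\alpha(\beta-v)\,dt+\xi\sqrt v\,dB^2 .$$

Here $\kappa,\alpha,\beta,\xi>0$ and $2\alpha\beta\ge\xi^2$. Its generator has analytic coefficients on $\{v>0\}$. The curvature of $a^{-1}$ is a nonzero multiple of $1/v$, so every Killing field preserves $v$ and is then a constant multiple of $\partial_r$. As $[\partial_r,L]=-\kappa\partial_r$, there is no symmetry, and Theorem 2(i) applies.

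The same theorem applies to the Lorenz system with nondegenerate additive noise, in the regime with three equilibria. A symmetry would generate rigid motions of $\mathbb R^3$ fixing these three noncollinear points, which is impossible.

5.2. *A resonant interval.* Let

$$M=\begin{pmatrix}-3&-2\pi\\ \pi/2&-3\end{pmatrix},\qquad a=-\tfrac12(M+M^T).$$

The models with diffusion matrix $a$ and drifts $Mx$ and $M^Tx$ both have stationary law $N(0,I)$. Since $e^M=e^{M^T}=-e^{-3}I$, they are $1$-aliases. They do not commute. They have no symmetry, because no nonzero matrix $K$ commuting with $M$, or with $M^T$, satisfies $Ka+aK^T=0$.

5.3. *A nonlinear ergodic model with unidentified volatility.* Fix any $\Delta$, put $\omega=2\pi/\Delta$, and let $0<\varepsilon<(1+\omega^2)^{-1/2}$. Let $A=\operatorname{diag}(1+\varepsilon,1-\varepsilon)$ and $J_0(z_1,z_2)=(-z_2,z_1)$. For $(y,z)\in\mathbb R^2\times\mathbb R^2$, set

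$$L=I:\nabla_y^2-y\cdot\nabla_y+A:\nabla_z^2+\Big(\frac{y}{1+|y|^2}-z\Big)\cdot\nabla_z,$$

$$Q=\omega\,(J_0y\cdot\nabla_y+J_0z\cdot\nabla_z-2\varepsilon\,\partial_{z_1}\partial_{z_2}).$$

The only nonzero terms of $[L,Q]$ are $\pm4\omega\varepsilon\,\partial_{z_1}\partial_{z_2}$, and they cancel. The operator $Q$ is the image of its rotation part under $\exp\{-\frac\varepsilon2\operatorname{ad}(\partial_{z_1}^2-\partial_{z_2}^2)\}$, so it is $\Delta$-periodic. Thus $L+Q$ is an alias with a different diffusion matrix.

This model has no symmetry. A symmetry would be linear, would commute with the linearized drift at the origin, and would preserve $a$. It would then act on $y$ and $z$ by one matrix preserving both $I$ and $A$, and that matrix is zero.

5.4. *The Doob transform is needed.* On $\mathbb R^2$, keep the notation of Section 5.3 and let

$$L_0=A:\nabla^2+x\cdot\nabla-2,\qquad Q=\omega(J_0x\cdot\nabla+2\varepsilon\,\partial_1\partial_2),\qquad \psi=2+|x|^2 .$$

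Then $[L_0,Q]=0$, $L_0\psi=Q\psi=0$, and $Q$ is $\Delta$-periodic. Hence $\psi^{-1}L_0\psi$ and $\psi^{-1}(L_0+Q)\psi$ are aliases. Both satisfy Assumption 4, and the difference of their drifts is not affine.

**6. Conclusion.** The transition density is a conclusive target for a multivariate specification test under conditions that can be read from the null model. Symmetry is the only obstruction at short sampling intervals. At longer nonresonant intervals, additive-noise models have one further obstruction, described by (4.2). We have not classified aliases at resonant intervals, or the commuting aliases of a general curved metric. The proof of Theorem 2 does not give a numerical value of $\Delta_0$.

## APPENDIX

Fix a ball $O$ with $\bar O\subset\mathcal X$, taking the ball of Assumption 3 when that assumption is in force. We use the following standard facts about the backward and forward equations.

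* Interior parabolic estimates hold. In particular, the functions $P_tg$ with $|g|\le1$ and $t$ in a compact subset of $(0,\infty)$ are bounded in $C^k$ on compact sets, for each $k$.
* For $f\in C_c^\infty(\mathcal X)$ we have $LP_tf=P_tLf$, and $P_tf\to f$ locally with all derivatives as $t\to0$.
* A solution on $(0,\infty)\times\mathcal X$ that vanishes on $(0,\infty)\times O$ vanishes identically (unique continuation, [19]).
* Under Assumption 1(i), solutions are analytic in the space variable [11].

LEMMA A.1. *Assumption 2 implies Assumption 1(ii). It also implies that $t\mapsto P_tf(x)$ is analytic on $(0,\infty)$ for $f\in\mathcal P$, so that each $P_t$ is injective on $\mathcal P$.*

PROOF. Let $u$ solve $\partial_tu=Lu$, with $|u(s,z)|\le(1+|z|)^m$ on $[t-\delta,t]\times\mathbb R^d$. Let $x$ lie in a fixed compact set, and put $r=(\delta/k)^{1/2}$. On the ball $B(x,kr)$ we have $|b|\le C\sqrt k$, so $r|b|\le C$.

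After rescaling by $r$, the Schauder estimate therefore holds with a constant independent of $k$. It gives

$$|\partial_tu(s,z)|\le Cr^{-2}\sup_{[s-r^2,s]\times B(z,r)}|u|$$

for cylinders inside $[t-\delta,t]\times B(x,kr)$. Time derivatives of $u$ are again solutions. After $k$ iterations,

$$|\partial_t^ku(t,x)|\le(Ck)^k(1+|x|+\sqrt{\delta k})^m\le C_1^{k+1}k! .$$

This applies to $P_tf$. It also applies to $p_t(\cdot,y)$, since the interior $L^1$–$L^\infty$ estimate for the forward equation bounds $p_t(x,y)$ uniformly in $x$, locally in $(t,y)$. Finally, if $P_tf=0$, then $P_sf=0$ for $s\ge t$, hence for all $s>0$, and so $f=0$. □

LEMMA A.2. *Under Assumption 1 there is an interval $\mathcal I=(0,t_0)$, with $t_0=\infty$ in case (ii), having the following property. For $t\in\mathcal I$, the Taylor polynomials of order three at $x$ of the functions $P_tf$, $f\in C_c^\infty(O)$, exhaust all polynomials of degree at most three. This holds for every $x\in\bar O$ and for a dense set of $x\in\mathcal X$.*

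PROOF. Suppose that $E=\sum_{|\gamma|\le3}e_\gamma\partial^\gamma$ satisfies $EP_tf(x)=0$ for all $f\in C_c^\infty(O)$. Then $w(s,y)=E_xp_s(x,y)$ solves the forward equation and vanishes on $\{t\}\times O$.

In case (ii), all time derivatives of $w$ vanish there as well. By interior estimates, the bound in Assumption 1(ii) extends to spatial derivatives of $p_t$. Thus $w=0$ on $(0,\infty)\times O$, and everywhere by unique continuation. Letting $s\to0$ gives $Ef(x)=0$ for all $f\in C_c^\infty(\mathcal X)$. Hence $E=0$.

In case (i), $w(t,\cdot)=0$ by spatial analyticity. Choose $f_\gamma\in C_c^\infty(\mathcal X)$ equal to the monomials of degree at most three near $\bar O$. For $t$ below some $t_0$, the Taylor polynomials of the $P_tf_\gamma$ are independent at every point of $\bar O$. Hence $E=0$ when $x\in\bar O$. The dense set is obtained because a nonzero analytic determinant is nonzero on a dense set. □

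By compactness, for $t\in\mathcal I$ there are finitely many $f_j\in C_c^\infty(O)$ such that every $D=S:\nabla^2+v\cdot\nabla$ satisfies

$$|S(x)|+|v(x)|\le C\sum_j|DP_tf_j(x)|,\qquad x\in\bar O. \tag{A.1}$$

Let $\mathcal D$ be the Hilbert space of such operators with coefficients in $L^2(O)$. For $f\in C_c^\infty(O)$ define

$$T_{t,f}:\mathcal D\to L^2(O),\qquad T_{t,f}D=DP_tf-P_tDf,$$

and put

$$\mathcal V_t=\bigcap_{n\ge1,\,f}\ker T_{nt,f},\qquad \mathcal V_0=\bigcap_{t>0}\mathcal V_t,\qquad \mathcal G=\{t\in\mathcal I:\mathcal V_t=\mathcal V_0\}.$$

LEMMA A.3. *The set $\mathcal G$ contains all sufficiently small $t$. Under Assumption 1(ii), its complement has finitely many points in each bounded interval.*

PROOF. The map $D\mapsto P_tDf$ is compact. By (A.1), for $t\in\mathcal I$ some finite family $\mathcal T_t=(T_{n_jt,f_j})_j$ has closed range and finite-dimensional kernel. After adding finitely many components, we may assume that the kernel is $\mathcal V_t$. Then

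$$\operatorname{dist}(D,\mathcal V_t)\le C\|\mathcal T_tD\|. \tag{A.2}$$

With $n_j,f_j$ fixed, $\mathcal T_s$ is norm continuous in $s$. It is therefore injective on $\mathcal V_t^\perp$ for $s$ near $t$, which gives $\dim\mathcal V_s\le\dim\mathcal V_t$.

Choose $t_*\in\mathcal I$ minimizing this dimension. For each integer $k\geq 1$ we have $\mathcal V_{t_*/k}\subset\mathcal V_{t_*}$, so the two spaces are equal. Hence $T_{s,f}$ annihilates $\mathcal V_{t_*}$ for all positive rational multiples $s$ of $t_*$, and by continuity for all $s$.

It follows that $t_*\in\mathcal G$, and that $\mathcal G$ contains an interval $(\alpha,\beta)$ around $t_*$. It then contains all the intervals $(\alpha/k,\beta/k)$. These overlap for large $k$, which proves the first assertion.

In case (ii), fix $t_1\in\mathcal G$ and $t_2>t_1$. By compactness, one finite family can be chosen so that $\ker\mathcal T_{t_1}=\mathcal V_0$ and $\mathcal T_t$ has closed range and finite-dimensional kernel for all $t$ near $[t_1,t_2]$. On $\mathcal V_0^\perp$, the operators $\mathcal T_t^*\mathcal T_t$ form a real-analytic family of Fredholm operators that is invertible at $t_1$. By the analytic Fredholm theorem, it is invertible outside a finite subset of $[t_1,t_2]$. Wherever it is invertible, $t\in\mathcal G$. □

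PROOF OF THEOREM 1. Let $L'$ be an alias at $\Delta\in\mathcal G$. It commutes with $P'_{n\Delta}=P_{n\Delta}$ on test functions, so its restriction to $O$ lies in $\mathcal V_\Delta=\mathcal V_0$. Differentiating $T_{t,f}L'=0$ at $t=0$ shows that $E=[L,L']$ vanishes on $O$.

Both $L$ and $L'$ commute with $P_\Delta$ on $C_c^\infty(\mathcal X)$. Thus, for $f\in C_c^\infty(O)$, we have $EP_\Delta f=P_\Delta Ef=0$ throughout $\mathcal X$. Since $E$ has order at most three, Lemma A.2 gives $E=0$. Now apply Lemma A.3. □

PROOF OF THEOREM 2. (i) We proceed in three steps.

*Step 1: the semigroups commute.* Let $L'$ be an alias at $\Delta\in\mathcal G$. The kernel $(L'_x-L'^*_y)p_t(x,y)$ vanishes for all $t$ when $x,y\in O$. Because $[L,L']=0$, it solves both the backward and the forward equation of $L$. Unique continuation in each variable shows that it vanishes identically. So $L'P_tf=P_tL'f$ for all $f\in C_c^\infty(\mathcal X)$.

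By Itô's formula, the densities of $\delta_xP'_\theta P_t$, $\theta\ge0$, then solve the forward equation of $L'$, starting from $\delta_xP_t$. They are nonnegative, so on each smooth relatively compact domain they dominate the density of the killed $L'$-process with this initial law. Exhausting $\mathcal X$ gives $\delta_xP'_\theta P_t\ge\delta_xP_tP'_\theta$. Both measures have mass one, so they are equal.

*Step 2: aliases are large.* Suppose that $L_n\ne L$ are aliases at $\Delta_n\to0$, with semigroups $P^n_\theta$. For large $n$ they lie in the finite-dimensional space $\mathcal Z$, which we equip with the supremum norm of the coefficients on $\bar O$.

Fix $T\in\mathcal I$ and $g\in C_c^\infty(O)$. Put

$$f=P_Tg,\qquad D_n=L_n-L,\qquad h_\theta=P_{T-\theta}P^n_\theta g\quad(0\le\theta\le\Delta_n).$$

By Step 1, $\partial_\theta h_\theta=D_nh_\theta$. Also $h_0=h_{\Delta_n}=f$, and the $h_\theta$ are bounded in $C^4(\bar O)$ uniformly in $n$. Taylor's formula yields $|D_nf|\le C\Delta_n\|D_n\|^2$ on $\bar O$. By (A.1), $\|D_n\|\le C\Delta_n\|D_n\|^2$. Hence $r_n=\|L_n\|\ge c/\Delta_n$ for large $n$.

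*Step 3: the rescaled limit is a symmetry.* Along a subsequence, $L_n/r_n$ converges to a nonzero $L_\infty\in\mathcal Z$. Its leading coefficient $a_\infty$ is nonnegative definite. Suppose that $\nabla f\cdot a_\infty\nabla f=m>0$ at some point $x$.

Let $X^n$ be the $L_n$-diffusion from $x$, and put $u_n(\theta,\cdot)=P^n_{\Delta_n-\theta}f$. The variance of the bounded martingale $u_n(\theta,X^n_\theta)$ at time $\Delta_n$ is

$$2E\int_0^{\Delta_n}(\nabla u_n\cdot a_n\nabla u_n)(\theta,X^n_\theta)\,d\theta=P_{\Delta_n}(f^2)(x)-\{P_{\Delta_n}f(x)\}^2\longrightarrow0 .$$

By Step 1, $u_n=P_TP^n_{\Delta_n-\theta}g$, so its spatial derivatives are locally bounded uniformly in $n$. Since $\partial_\theta u_n=-L_nu_n$, we have $|\nabla u_n(\theta,\cdot)-\nabla f|\le Cr_n\theta+o(1)$ near $x$.

We can therefore choose a ball around $x$ and a small $\delta<c$ such that, for large $n$, the integrand is at least $mr_n/2$ on the ball up to time $\delta/r_n$. The coefficients of $L_n$ are $O(r_n)$ there. After decreasing $\delta$, the process stays in the ball until that time with probability at least $1/2$. The variance is then at least $m\delta/2$, a contradiction.

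Thus $a_\infty\nabla P_Tg=0$ for all $g$, and Lemma A.2 gives $a_\infty=0$. So $L_\infty$ is a symmetry, which proves (i).

(ii) A symmetry is a Killing field, and its flow is complete because the metric is. The isometries preserving $L$ therefore form a closed Lie subgroup $\Gamma$ of positive dimension. They preserve the unique invariant probability $\pi$. If $K$ is compact with $\pi(K)>1/2$, each $\gamma\in\Gamma$ satisfies $\gamma K\cap K\ne\emptyset$. The isometry group acts properly, so $\Gamma$ is compact.

Hence $\Gamma$ contains a circle $\{\rho_\theta\}$ of period $2\pi$. The process $\rho_{2\pi t/\Delta}(X_t)$ is a time-homogeneous diffusion with a different drift and the same $\Delta$-transition density. □

PROOF OF THEOREM 3. Let $\Delta\in\mathcal G$. An alias lies in $\mathcal Z$ and equals $cL$ on $O$, hence everywhere. If $c\ne1$, then $P_{t+\tau}=P_t$ for large $t$, where $\tau=|c-1|\Delta$. By analyticity this holds for all $t>0$. Letting $t\to0$ gives $P_\tau f=f$ for all test functions, which contradicts $p_\tau>0$.

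If $D\in\mathcal V_0$, the functions $DP_tf=P_tDf$ are smooth, so $D$ has smooth coefficients by Lemma A.2. It commutes with $L$ on $O$. Therefore $\mathcal V_\Delta=\mathcal V_0=\mathbb RL$.

Let $\mathcal T'_\Delta$ be the family in (A.2) with $P'$ in place of $P$. Then $\mathcal T'_\Delta L'=0$, so $\mathcal T_\Delta L'=(\mathcal T_\Delta-\mathcal T'_\Delta)L'$. Now (A.2) gives (4.1). □

We turn to additive noise. From here on, $L$ satisfies Assumption 4, $L'$ has a bounded diffusion matrix and a Lipschitz drift, and $[L,L']=0$. A linear change of variables makes $a=I$. Write $D=L'-L=S:\nabla^2+w\cdot\nabla$.

The third-order part of $[L,D]=0$ says that $(\xi\cdot\nabla)(\xi\cdot S\xi)=0$ for all $\xi$. The Fourier transform of $S$ is therefore supported at the origin, and the bounded function $S$ is constant.

Rotate the coordinates so that $S=\operatorname{diag}(s_1,\dots,s_d)$. Let $E_s=\ker(S-sI)$, and let $x_s$ be the component of a vector $x$ in $E_s$. Direct calculation shows that $I:\nabla^2+u\cdot\nabla+U$ and $S:\nabla^2+v\cdot\nabla+V$ commute exactly when

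$$\partial_iv_j+\partial_jv_i=s_i\partial_iu_j+s_j\partial_ju_i, \tag{A.3}$$

$$I:\nabla^2v-S:\nabla^2u+u\cdot\nabla v-v\cdot\nabla u=2(S\nabla U-\nabla V), \tag{A.4}$$

$$I:\nabla^2V-S:\nabla^2U+u\cdot\nabla V-v\cdot\nabla U=0. \tag{A.5}$$

These hold with $(u,v,U,V)=(b,w,0,0)$. Put $Y=w-Sb$.

We will repeatedly use that the second derivatives of a vector field are linear combinations of the first derivatives of its symmetrized gradient. In particular, a field with constant symmetrized gradient is affine.

LEMMA A.4. *The model $L'$ satisfies Assumption 4. For each eigenvalue $s$,*

$$Y_s(x)=K_sx_s+g_s(x),$$

*where $K_s$ is a constant skew-symmetric map of $E_s$ and $g_s$ does not depend on $x_s$. For $e\in E_s$, the function $\partial_eF$ depends only on $x_s$.*

PROOF. Equation (A.3) reads $\partial_iY_j+\partial_jY_i=(s_i-s_j)F_{ij}$. This bounds the higher derivatives of $Y$. It also shows that $Y_s$ is affine in $x_s$ with skew-symmetric linear part. That linear part cannot depend on the other variables, because $Y$ is Lipschitz.

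At frequency $k$, equation (A.3) becomes

$$(k\cdot\xi)(\hat w\cdot\xi)=(Sk\cdot\xi)(\hat b\cdot\xi)\qquad\text{for all }\xi .$$

Outside $\bigcup_sE_s$, the vectors $k$ and $Sk$ are independent. There the solutions of this linear system are the multiples of $(\hat b,\hat w)=(k,Sk)$. The system has constant rank, so the expressions $k_i\hat b_j-k_j\hat b_i$ are locally smooth combinations of its equations. Hence the distribution $\hat F$ is supported in $\bigcup_sE_s$.

Let $e\in E_s$ and $e'\in E_r$ with $r\ne s$. The polynomial $(e\cdot k)(e'\cdot k)$ vanishes on this support, and $\hat F$ has finite order. So $\partial_e^m\partial_{e'}^mF=0$ for some $m$. All derivatives of $F$ are bounded, and a bounded polynomial on a line is constant. Applying this along $e$ and then along $e'$ gives $\partial_e\partial_{e'}F=0$. □

Both semigroups preserve $\mathcal P$, with bounds locally uniform in time, as is seen by differentiating the stochastic flow. Differentiating $P_rL'P_{t-r}f$ and then $P'_rP_tP'_{\theta-r}f$ in $r$ shows that they commute. Hence $R_{t,\theta}=P_{t-\theta}P'_\theta$, defined for $0\le\theta\le t$, satisfies on $\mathcal P$

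$$\partial_tR=RL=LR,\qquad \partial_\theta R=RD=DR. \tag{A.6}$$

The next lemma shows that $F$ is constant along every direction in which $g_s$ grows linearly.

LEMMA A.5. *Let $N_s=\{e\in E_s:\partial_eF=0\}$. Then $K_sN_s\subset N_s$, and $\operatorname{dist}(g_s(x),N_s)=o(|x|)$ as $|x|\to\infty$.*

PROOF. Put $\eta=w-sb$, so that $\eta_s=Y_s$. By (A.4), $b\cdot\nabla\eta-\eta\cdot\nabla b$ is bounded.

Take $z_n\in N_s\oplus E_s^\perp$ with $|z_n|\to\infty$. Along a subsequence, $b(z_n)/|z_n|\to\beta$ and $\eta(z_n)/|z_n|\to\mu$. We may also assume that $b(z_n+\cdot)-b(z_n)$ and $\eta(z_n+\cdot)-\eta(z_n)$ converge locally, with all derivatives, to fields $\tilde b$ and $\tilde\eta$. Dividing the bounded expression by $|z_n|$ gives

$$\beta\cdot\nabla\tilde\eta=\mu\cdot\nabla\tilde b. \tag{A.7}$$

Now average $\tilde b(z+\cdot)-\tilde b(z)$ and $\tilde\eta(z+\cdot)-\tilde\eta(z)$ over $z$ in balls of $E_s^\perp$ with radii tending to infinity. A subsequence converges to fields $\bar b,\bar\eta$ that still satisfy (A.7).

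The gradient of $\bar b$ is invariant under translations by $E_s^\perp$, so $\partial_i\bar b$ is constant whenever $s_i\ne s$. By (A.3),

$$\partial_i\bar\eta_j+\partial_j\bar\eta_i=(s_i-s)\partial_i\bar b_j+(s_j-s)\partial_j\bar b_i$$

is constant. Thus $\bar\eta$ is affine, and (A.7) shows that $\mu_s\cdot\nabla\bar b$ is constant.

By Lemma A.4, none of these translations or averages changes $\partial_eF$ for $e\in E_s$. Therefore $\mu_s\in N_s$. In other words, every limit point of $Y_s(z_n)/|z_n|$ lies in $N_s$. Taking $z_n=ne$ with $e\in N_s$ gives the first assertion. Taking $z_n\in E_s^\perp$ gives the second. □

The next two lemmas show that aliasing forces $g_s$ to grow in enough directions.

LEMMA A.6. *Let $X$ be the $L$-diffusion from $0$, let $\Pi\ne0$ be an orthogonal projection, and let $0<\tau<\tau'$. Along some sequence of even integers $p\to\infty$,*

$$p^{-1/2}\big(\|\Pi X_{\tau'}\|_{L^p}-\|\Pi X_\tau\|_{L^p}\big)$$

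*has a positive limit.*

PROOF. Along a subsequence, $p^{-1/2}b(\sqrt p\,\cdot)$ converges locally uniformly to a Lipschitz field $b_\infty$ with $b_\infty(0)=0$. The corresponding solution maps converge uniformly on bounded sets of driving paths. By Schilder's theorem and contraction [6], $X/\sqrt p$ satisfies a large deviation principle on $[0,t]$ with speed $p$ and action

$$A_t(\gamma)=\tfrac14\int_0^t|\dot\gamma-b_\infty(\gamma)|^2,\qquad\gamma(0)=0 .$$

Gronwall's inequality gives $\|X_t\|_{L^{2p}}\le C\sqrt p$, which is the moment condition of Varadhan's lemma [6]. Hence

$$p^{-1/2}\|\Pi X_t\|_{L^p}\to\Lambda(t)=\max_\gamma|\Pi\gamma(t)|\,e^{-A_t(\gamma)}>0 .$$

The maximum exists because $A_t$ has compact level sets and $|\gamma(t)|\le C A_t(\gamma)^{1/2}$.

Let $\gamma$ attain $\Lambda(\tau)$. The set of times $\Omega=\{|\dot\gamma|>2|b_\infty(\gamma)|\}$ has positive measure, since otherwise $\gamma=0$ by Gronwall's inequality. Slow the path down on $\Omega$ by the factor $\lambda=\min(2,\tau'/\tau)$. Its endpoint is unchanged, its duration is at most $\tau'$, and its action changes by

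$$\frac{\lambda-1}{4}\int_\Omega\big\{|b_\infty(\gamma)|^2-\lambda^{-1}|\dot\gamma|^2\big\}<0 .$$

An initial wait at the origin costs nothing and makes the duration $\tau'$. So $\Lambda(\tau')>\Lambda(\tau)$. □

LEMMA A.7. *Suppose that $P'_\Delta=P_\Delta$ and $s\ne0$. If a subspace $N\subset E_s$ satisfies $K_sN\subset N$ and $\operatorname{dist}(g_s(x),N)=o(|x|)$, then $N=E_s$.*

PROOF. Otherwise, let $\Pi\ne0$ project onto the orthogonal complement of $N$ in $E_s$. It commutes with $K_s$, and $(S-sI)\Pi=0$. So, for even $p$,

$$(D-sL)|\Pi x|^p=p\,|\Pi x|^{p-2}\,\Pi x\cdot\Pi g_s(x).$$

Put $T=(2+|s|)\Delta$ and $\nu_\theta=\delta_0R_{T-s\theta,\theta}$ for $0\le\theta\le\Delta$. These laws satisfy $\|x\|_{L^p(\nu_\theta)}\le C\sqrt p$ uniformly in $\theta$. By (A.6) and Hölder's inequality,

$$\Big|\frac{d}{d\theta}\|\Pi x\|_{L^p(\nu_\theta)}\Big|\le\|\Pi g_s\|_{L^p(\nu_\theta)}=o(\sqrt p),$$

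again uniformly in $\theta$. But $\nu_0=\delta_0P_T$ and, by aliasing, $\nu_\Delta=\delta_0P_{T-s\Delta}$. This contradicts Lemma A.6. □

LEMMA A.8. *If $P'_\Delta=P_\Delta$, then $e^\varphi De^{-\varphi}$ is a quadratic operator for some $\varphi\in\mathcal P$. Moreover, for $e,e'$ in the range of $S$, $\partial_eF=0$ and $\partial_e\partial_{e'}W$ is constant.*

PROOF. *Step 1: the drift.* Lemmas A.5 and A.7 give $N_s=E_s$ for $s\ne0$. So $F$ is invariant under translations by $H=\operatorname{range}S\oplus N_0$. Let $y$ be the component of $x$ in $H^\perp\subset E_0$, and let a superscript $y$ denote that component of a vector field. Choose the axes so that each lies in $H$ or in $H^\perp$.

The closed two-form $F$ depends only on $y$. Closedness makes its $H\times H$ block constant. By the Poincaré lemma in $y$, it has a primitive of the form

$$u(x)=c(y)+Mx,$$

where the components of $c$ lie in $\mathcal P$, and the matrix $M$ maps $H$ to $H$ and vanishes on $H^\perp$. Thus $b=u+2\nabla\varphi$ with $\varphi\in\mathcal P$, and

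$$e^\varphi Le^{-\varphi}=I:\nabla^2+u\cdot\nabla+U,\qquad e^\varphi De^{-\varphi}=S:\nabla^2+v\cdot\nabla+V .$$

Here $v=Su+Y$ and

$$U=\tfrac14|u|^2+\tfrac12\operatorname{div}u-W. \tag{A.8}$$

These two operators commute. The right side of (A.3) is now constant, so $v=Jx+j$ is affine.

By Lemma A.5, $K_0$ preserves $N_0$ and $H^\perp$, and $g_0^y=o(|x|)$. As $v^y=Y^y$ is affine, it follows that

$$v^y=\kappa(y):=Ky+k$$

with $K$ skew-symmetric. The field $\kappa$ does not depend on the choice of $c$. If it has a zero $y_0$, we take for $c^y$ the Poincaré primitive centered at $y_0$, so that $(y-y_0)\cdot c^y=0$.

Equation (A.4) now gives

$$2\chi:=2(S\nabla U-\nabla V)=Jc(y)-\kappa\cdot\nabla c(y)+\text{an affine field}. \tag{A.9}$$

*Step 2: the potentials.* Identify indices with coordinate axes. By (A.9), $\partial_j\chi_i$ is constant for $j\in H$, and it depends only on $y$ in every case. We also have

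$$(s_i-s_j)\partial_i\partial_jU=\partial_j\chi_i-\partial_i\chi_j,\qquad \partial_i\partial_jV=s_j\partial_i\partial_jU-\partial_i\chi_j. \tag{A.10}$$

Fix an eigenvalue $s\ne0$. For $i\in E_s$ and $j\notin E_s$, the function $\partial_i\partial_jU$ does not depend on $x_s$. Hence the Hessian of $U$ in $x_s$ depends only on $x_s$.

Let $U_s$ be the restriction of $U$ to $E_s$. Then $\tilde U=U-U_s(x_s)$ is affine in $x_s$, and $\tilde V=V-sU_s(x_s)$ has a constant Hessian in $x_s$. Equation (A.5) becomes

$$Y_s\cdot\nabla U_s=I:\nabla^2\tilde V-S:\nabla^2\tilde U+u\cdot\nabla\tilde V-v\cdot\nabla\tilde U. \tag{A.11}$$

Since $u$ and $v$ are affine in $x_s$, the right side is a polynomial of degree at most two in $x_s$.

Let $N$ consist of the $e\in E_s$ for which $\partial_eU_s$ is a polynomial of degree at most two. Comparing (A.11) at two values of the other variables shows that $g_s(x)-g_s(0)\in N$. For $e\in N$, differentiating (A.11) along $e$ shows that

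$$(K_se)\cdot\nabla U_s+Y_s\cdot\nabla\partial_eU_s$$

is affine in $x_s$. The second term has degree at most two, so $K_se\in N$. Lemma A.7 gives $N=E_s$. Thus $U_s$ is a polynomial. By (A.8) it is $O(1+|x_s|^2)$, so its degree is at most two.

Together with (A.10), this shows that $\partial_i\partial_jU$ is constant for $i,j\in\operatorname{range}S$. The assertion about $W$ follows from (A.8). It also shows that $\partial_i\partial_jV$ is constant whenever $i\in H$. Hence $V=V_0(y)+q(x)$, with $q$ of degree at most two.

*Step 3: removal of $V_0$.* The $y$-component of (A.9) is

$$2\nabla V_0=\kappa\cdot\nabla c^y-Kc^y+\text{an affine field}.$$

Suppose first that $\kappa(y_0)=0$. Then

$$(y-y_0)\cdot(\kappa\cdot\nabla c^y-Kc^y)=\kappa\cdot\nabla\{(y-y_0)\cdot c^y\}=0 .$$

So $(y-y_0)\cdot\nabla V_0$ is a polynomial of degree at most two. Integration along rays from $y_0$ shows that $V_0$ is one too.

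If $\kappa$ has no zero, there is $e\in\ker K$ with $e\cdot k=1$. Let $\Phi_r$ be the flow of $\kappa$, and put

$$\varphi_0(y)=\int_0^{e\cdot y}V_0(\Phi_{-r}y)\,dr .$$

The flow consists of rigid motions, so $\varphi_0\in\mathcal P$. Also $\kappa\cdot\nabla\varphi_0=V_0$ and $S\nabla\varphi_0=0$. Replacing $\varphi$ by $\varphi+\varphi_0$ removes $V_0$ from $e^\varphi De^{-\varphi}$ and leaves its other terms unchanged. □

PROOF OF THEOREM 4. If $L'$ is an alias, it commutes with $L$ by nonresonance, and Lemma A.8 gives (4.2) with a quadratic $Q$. It remains to show that, given (4.2), $P'_\Delta=P_\Delta$ holds exactly when $Q$ is $\Delta$-periodic.

Consider the algebra of differential operators with polynomial coefficients. The derivation $\operatorname{ad}Q$ does not raise the total degree in $(x,\partial)$, so it exponentiates to a group of automorphisms. For $Z$ in this algebra, put

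$$Z_\theta=e^{-\varphi}\{\exp(\theta\operatorname{ad}Q)Z\}e^\varphi .$$

These operators preserve $\mathcal P$ and satisfy $\partial_\theta Z_\theta=[D,Z_\theta]$. By (A.6), $R_{\Delta,\Delta-\theta}Z_\theta R_{\Delta,\theta}f$ does not depend on $\theta$. Therefore

$$P'_\Delta Z_0P_\Delta f=P_\Delta Z_\Delta P'_\Delta f,\qquad f\in\mathcal P. \tag{A.12}$$

If $P'_\Delta=P_\Delta$, the injectivity in Lemma A.1 gives $(Z_\Delta-Z_0)P_\Delta f=0$. Lemma A.2 then gives $Z_\Delta=Z_0$ for $Z=x_i$ and $Z=\partial_i$. So $Q$ is $\Delta$-periodic.

Conversely, if $Q$ is $\Delta$-periodic, then $Z_\Delta=Z_0$ on the whole algebra. In (A.12), take $f=1$ and let $Z$ be multiplication by a polynomial. The laws $\delta_xP'_\Delta$ and $\delta_xP_\Delta$ then have the same moments. They have sub-Gaussian tails, so they coincide. This direction does not use nonresonance. □

PROOF OF COROLLARY 1. (i) Here $D=(Jx+j)\cdot\nabla$ commutes with $L$, so it generates rigid motions preserving $b$. Since $[Q,x]=Jx+j$, the flow is the identity at time $\Delta$. It fixes the average of any orbit, and so consists of rotations.

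(ii) By Lemma A.8, only indefiniteness remains to be proved. Let $Z$ be multiplication by $\xi\cdot x$, and put $m_\theta=Z_\theta1$. Then $\partial_\theta m_\theta=Dm_\theta$ and $m_0=m_\Delta=\xi\cdot x$. By (A.6),

$$\partial_\theta R_{\Delta,\Delta-\theta}(m_\theta^2)=-2R_{\Delta,\Delta-\theta}(\nabla m_\theta\cdot S\nabla m_\theta).$$

The left side integrates to zero over $[0,\Delta]$. If $S$ were semidefinite, the right side would vanish identically. At $\theta=0$ this gives $\xi\cdot S\xi=0$ for every $\xi$, so $S=0$.

(iii) By (ii), $S$ is invertible. So $b=Mx+2\nabla\varphi$ for some function $\varphi$, and $W$ is quadratic. By Girsanov's formula, $e^{\varphi(x)-\varphi(y)}p_t(x,y)$ is the heat kernel times the expected exponential of a quadratic functional of the Brownian bridge from $x$ to $y$.

That bridge is a fixed Gaussian process plus a linear function of $(x,y)$, and the expectation is finite. Hence $\varphi(x)+\log p_t(x,y)$ is a polynomial of degree at most two in $x$. As $t\to\infty$, $p_t(x,y)$ tends to the positive invariant density at $y$. So $\varphi$ is a pointwise limit of such polynomials, and is one itself. Thus $b$ is affine. □

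## REFERENCES

[1] Aït-Sahalia, Y. (1996). Testing continuous-time models of the spot interest rate. *Rev. Financial Studies* **9** 385–426.

[2] Aït-Sahalia, Y., Fan, J. and Peng, H. (2009). Nonparametric transition-based tests for jump diffusions. *J. Amer. Statist. Assoc.* **104** 1102–1116.

[3] Bérubé, J. and Winternitz, P. (2004). Integrable and superintegrable quantum systems in a magnetic field. *J. Math. Phys.* **45** 1959–1973.

[4] Blevins, J. R. (2017). Identifying restrictions for finite parameter continuous time models with discrete time data. *Econometric Theory* **33** 739–754.

[5] Chen, S. X., Gao, J. and Tang, C. Y. (2008). A test for model specification of diffusion processes. *Ann. Statist.* **36** 167–198.

[6] Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer, New York.

[7] Dong, H. and Zhang, Q. S. (2020). Time analyticity for the heat equation and Navier–Stokes equations. *J. Funct. Anal.* **279** 108563.

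[8] Dorizzi, B., Grammaticos, B., Ramani, A. and Winternitz, P. (1985). Integrable Hamiltonian systems with velocity-dependent potentials. *J. Math. Phys.* **26** 3070–3079.

[9] Duffie, D. and Glynn, P. (2004). Estimation of continuous-time Markov processes sampled at random time intervals. *Econometrica* **72** 1773–1808.

[10] Fong, H. G. and Vasicek, O. A. (1991). Fixed-income volatility management. *J. Portfolio Management* **17** 41–46.

[11] Friedman, A. (1957). Classes of solutions of linear systems of partial differential equations of parabolic type. *Duke Math. J.* **24** 433–442.

[12] Gobet, E., Hoffmann, M. and Reiß, M. (2004). Nonparametric estimation of scalar diffusions based on low frequency data. *Ann. Statist.* **32** 2223–2253.

[13] Hansen, L. P. and Sargent, T. J. (1983). The dimensionality of the aliasing problem in models with rational spectral densities. *Econometrica* **51** 377–387.

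[14] Hansen, L. P. and Scheinkman, J. A. (1995). Back to the future: Generating moment implications for continuous-time Markov processes. *Econometrica* **63** 767–804.

[15] Hansen, L. P., Scheinkman, J. A. and Touzi, N. (1998). Spectral methods for identifying scalar diffusions. *J. Econometrics* **86** 1–32.

[16] Hong, Y. and Li, H. (2005). Nonparametric specification testing for continuous-time models with applications to term structure of interest rates. *Rev. Financial Studies* **18** 37–84.

[17] Kessler, M. and Rahbek, A. (2004). Identification and inference for multivariate cointegrated and ergodic Gaussian diffusions. *Stat. Inference Stoch. Process.* **7** 137–151.

[18] Kruglikov, B. and Matveev, V. S. (2016). The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta. *Nonlinearity* **29** 1755–1768.

[19] Mizohata, S. (1958). Unicité du prolongement des solutions pour quelques opérateurs différentiels paraboliques. *Mem. Coll. Sci. Univ. Kyoto Ser. A* **31** 219–239.

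[20] Nickl, R. (2024). Consistent inference for diffusions from low frequency measurements. *Ann. Statist.* **52** 519–549.

[21] Phillips, P. C. B. (1973). The problem of identification in finite parameter continuous time models. *J. Econometrics* **1** 351–362.

[22] Yorke, J. A. (1969). Periods of periodic solutions and the Lipschitz constant. *Proc. Amer. Math. Soc.* **22** 509–512.
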